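\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mmN}{\mathcal{N}}
\newcommand{\mmR}{\mathcal{R}}
\newcommand{\mmE}{\mathcal{E}}
\newcommand{\mmK}{\mathcal{K}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\wF}{\widehat{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[A Jacobian criterion for individual rate constants]{A Jacobian criterion for individual rate constants in reaction networks with mass-action kinetics}
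\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mass-action network is injective exactly when a certain Jacobian determinant is non-zero for all concentrations and all rate constants. We show that for a larger class of networks, which we call orientable, the determinant can be tested with the rate constants fixed, on a single stoichiometric class, and at the steady states only. Orientability is a finite condition on sign vectors. Nothing is assumed about molecularity, dissipativity or boundary steady states. For an orientable network, the species formation rate function is injective on a class if and only if it is locally injective there, and the absence of degenerate steady states for all rate constants implies the absence of multistationarity. An example shows that the criterion for fixed rate constants fails without orientability. As an application, we prove that one sign change among the coefficients of the determinant allows at most two positive steady states in a class, and at most one in a bounded class. Two sign changes allow arbitrarily many.
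\end{abstract}

\maketitle

\section{Introduction}
A biochemical switch needs more than one steady state, and much effort has gone into excluding this possibility without solving the steady-state equations. Craciun and Feinberg \cite{CF} did so for fully open networks by means of injectivity. Feliu and Wiuf \cite{FW} extended the method to arbitrary networks. They proved that the species formation rate function is injective on every stoichiometric class, for every choice of rate constants, if and only if a certain determinant $\Delta_\kappa(c)$ is non-zero for all rate vectors $\kappa$ and all positive concentrations $c$.

The quantifiers are essential to their proof, which turns two points with the same rate into a singular point in another class and for other rate constants. Hence a single coefficient of $\Delta$ with the wrong sign makes the criterion inconclusive for every $\kappa$ and every class. It is pointed out in \cite[\S5]{FW} that the theorem has no counterpart for an individual $\kappa$, except in degree at most two.

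In this paper we give such a counterpart. Consider the directions, in logarithmic coordinates, in which the Jacobian can be singular. A network is injective when there are none. We call it \emph{orientable} when no direction can be joined to its opposite within the closure of this set (Definition~\ref{def:orient}). Injective networks and networks of rank one are orientable. So are the two non-injective examples of \cite[\S7]{FW}, one of which is the two-site modification cycle.

The basic result is an identity for the signs of the Jacobian at points with the same rate (Theorem~\ref{thm:identity}). For an orientable network it gives the following, for each $\kappa$ and each class separately (Theorem~\ref{thm:main}). If the positive steady states are non-degenerate, then the numbers of those with $\Delta_\kappa>0$ and with $\Delta_\kappa<0$ differ by at most one. Thus there is at most one steady state if $\Delta_\kappa$ has the same sign at all of them. Also, the rate function is injective on the class if and only if it is locally injective. It follows that an orientable network has neither multiple nor degenerate steady states exactly when $\Delta$ has no zero at a steady state (Corollary~\ref{cor:exact}). One would like Theorem~\ref{thm:main} to hold for all networks. This is false, and one cannot even omit the closure from the definition of orientability (Example~\ref{ex:counter}).

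We also use the identity to extend the test on coefficients in \cite[\S7]{FW}, which is the case of no sign change. One sign change precludes three steady states and bistability (Theorem~\ref{thm:one}), and on a bounded class it still precludes two steady states (Corollary~\ref{cor:bounded}). For two sign changes there is no bound (Proposition~\ref{prop:two}).

The criterion of \cite{FW} has been extended to real exponents and to other kinetics \cite{MFRCSD,BP}, again for whole families of rate functions. For fixed rate constants, injectivity is known when the rate function is quadratic with non-singular Jacobian \cite{BCW,PKC}, and when the Jacobian is a $P$-matrix on a rectangle \cite{GN}. Tests at the steady states alone are usually obtained from compactness. The degree arguments of \cite{CHW,CFMW} assume dissipativity, or a similar bound, and no boundary steady states, and \cite{DM} requires a proper map. Our argument needs none of these hypotheses, although it does not contain those results. Checa and Feliu \cite{ChF} give a different test for multiple steady states, with all parameters free, and Tang and Zhang \cite{TZ} use Jacobian signs to screen small zero-one networks. The result closest in spirit to ours is Amann's three solutions theorem for order-preserving maps \cite{Am}. Here orientability takes the place of monotonicity.

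The test on coefficients was read as a multivariate Descartes' rule for one solution in \cite{MFRCSD}. Rules that allow more solutions are known for circuits \cite{BDF} and, through a recursion over a hyperplane arrangement, for general fewnomial systems \cite{Bi}. Our rule is stated in terms of the coefficients of $\Delta$, and its bound does not depend on the size of the network.

The paper is organized as follows. We fix notation in \S\ref{sec:crn} and introduce orientable networks in \S\ref{sec:orient}. The identity is proved in \S\ref{sec:identity} and the criterion is derived in \S\ref{sec:criterion}. Sign changes are treated in \S\ref{sec:signs}. The last section explains how to apply the results.

\section{Chemical reaction networks with mass-action kinetics}\label{sec:crn}

\subsection{Notation}
We write $\R_+$ for the positive real numbers. Logarithms, exponentials, products and quotients of vectors are taken entry by entry, and $x\cdot y$ is the scalar product. A point is \emph{non-degenerate} for a $C^1$ map $F\colon\R^n\to\R^n$ if the Jacobian of $F$ is non-singular there.

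We use the Brouwer degree in the following form \cite{OR}. Let $M$ be an oriented $n$-manifold and $F\colon M\to\R^n$ a continuous map. A \emph{block} of a fiber $F^{-1}(z)$ is a compact subset that is open in the fiber. Each block $K$ has an integer degree $\deg(F,K)$, with these properties.
\begin{itemize}
\item The degree is additive on disjoint blocks. If all points of $K$ are non-degenerate, it is the sum of the signs of their Jacobian determinants.
\item If $F^\theta$, $\theta\in[0,1]$, is a homotopy and $K$ is compact and open in $\{(\xi,\theta)\mid F^\theta(\xi)=z\}$, then the slices of $K$ at $\theta=0$ and $\theta=1$ have the same degree.
\item If $F$ is proper, then all its fibers have the same degree.
\end{itemize}

\subsection{The extended rate function}
A \emph{network} $\mmN$ has species $S_1,\dots,S_n$ and a finite set $\mmR$ of reactions $y\to y'$, where $y\neq y'$ are vectors of non-negative integers. For a rate vector $\kappa=(k_{y\to y'})\in\R_+^{\mmR}$, the \emph{species formation rate function} is
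$$f_\kappa(c)=\sum_{y\to y'\in\mmR}k_{y\to y'}\,c^y\,(y'-y).$$
Its zeros are the \emph{steady states}. Let $\Gamma$ be the span of the vectors $y'-y$, and put $s=\dim\Gamma$ and $d=n-s$. By a \emph{class} we mean a set $P=(c+\Gamma)\cap\R^n_+$ with $c\in\R^n_+$. Stability always refers to the flow of $\dot c=f_\kappa(c)$ on a class.

Order the species so that $\Gamma^\perp$ has a basis $\omega^1,\dots,\omega^d$ whose first $d$ coordinates form the identity matrix. Following \cite{FW}, put
\begin{align*}
\tf_\kappa(c)&=\big(\omega^1\cdot c,\dots,\omega^d\cdot c,f_{\kappa,d+1}(c),\dots,f_{\kappa,n}(c)\big),&
\Delta_\kappa(c)&=\det J_c(\tf_\kappa),
\end{align*}
where $J_c$ is the Jacobian at $c$. A vector of $\Gamma$ is determined by its last $s$ coordinates. Hence $\tf_\kappa(a)=\tf_\kappa(b)$ if and only if $a-b\in\Gamma$ and $f_\kappa(a)=f_\kappa(b)$.

Writing $J_c(\tf_\kappa)$ in a basis formed by $e_1,\dots,e_d$ and a basis of $\Gamma$ shows that $\Delta_\kappa(c)$ is the determinant of $J_c(f_\kappa)\colon\Gamma\to\Gamma$. A steady state is \emph{degenerate} if $\Delta_\kappa$ vanishes there. If $\Delta_\kappa$ has sign $(-1)^{s+1}$ at a steady state, then there is a positive eigenvalue and the steady state is unstable.

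The network is \emph{injective} if $\tf_\kappa$ is injective on $\R^n_+$ for every $\kappa$.

\begin{theorem}[{\cite[\S5, \S7]{FW}}]\label{thm:FW}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\mmN$ is injective.
\item $\Delta_\kappa(c)\ne0$ for all $\kappa\in\R^{\mmR}_+$ and $c\in\R^n_+$.
\item As a polynomial in $\kappa$ and $c$, $\Delta$ is non-zero and all its terms have the same sign.
\end{enumerate}
\end{theorem}

\subsection{Logarithmic coordinates}
Let $\mmE$ be the disjoint union of the reactions and the species. To each $j\in\mmE$ we attach vectors $y_j,g_j\in\R^n$ and a number $k_j>0$.
\begin{itemize}
\item For a reaction $y\to y'$, let $y_j=y$ and $k_j=k_{y\to y'}$, and let $g_j$ be $y'-y$ with its first $d$ coordinates replaced by zero.
\item For a species $S_i$, let $y_j=e_i$, $k_j=1$ and $g_j=(\omega^1_i,\dots,\omega^d_i,0,\dots,0)$.
\end{itemize}
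Then $\tf_\kappa(c)=\sum_j v_jg_j$ with $v_j=k_jc^{y_j}$, and $(\kappa,c)\mapsto v=v(\kappa,c)$ is a bijection from $\R^{\mmR}_+\times\R^n_+$ onto $\R^{\mmE}_+$. Define
$$J(v)=\sum_{j\in\mmE}v_j\,g_jy_j^t,\qquad p(v)=\det J(v).$$
For $v=v(\kappa,c)$ we have $J(v)=J_c(\tf_\kappa)\diag(c)$ and $p(v)=c_1\cdots c_n\Delta_\kappa(c)$.

We shall deform mass-action kinetics within a larger family. Let $\Psi$ be the convex set of tuples $\psi=(\psi_j)_{j\in\mmE}$ of $C^1$ functions $\R\to\R$ with positive derivative, and let
$$F_\psi(\xi)=\sum_{j\in\mmE}\psi_j(y_j\cdot\xi)\,g_j,\qquad \xi\in\R^n.$$
The Jacobian of $F_\psi$ at $\xi$ is $J(v)$ with $v_j=\psi_j'(y_j\cdot\xi)$. The choice $\psi_j(t)=k_je^t$ gives $F_\psi(\xi)=\tf_\kappa(e^\xi)$.

\section{Orientable networks}\label{sec:orient}

\begin{definition}
A non-zero vector $\mu\in\R^n$ is \emph{admissible} if $J(v)\mu=0$ for some $v\in\R^{\mmE}_+$. We denote by $\mmK$ the closure of the set consisting of $0$ and the admissible vectors.
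\end{definition}

The next lemma is the usual starting point of injectivity arguments; compare \cite[Th.~1.4]{MFRCSD}.

\begin{lemma}\label{lem:adm}
\begin{enumerate}[(i)]
\item If $\psi\in\Psi$, $\xi\neq\xi'$ and $F_\psi(\xi)=F_\psi(\xi')$, then $\xi'-\xi$ is admissible.
\item A vector $\mu\ne0$ is admissible if and only if there are $\gamma\in\Gamma$ and $\alpha\in\R^{\mmR}$ such that $\sum\alpha_{y\to y'}(y'-y)=0$ and
$$\sign\gamma_i=\sign\mu_i,\qquad \sign\alpha_{y\to y'}=\sign(y\cdot\mu)$$
for all species and all reactions.
\end{enumerate}
\end{lemma}
\begin{proof}
The mean value theorem, applied to each $\psi_j$, gives $F_\psi(\xi')-F_\psi(\xi)=J(v)(\xi'-\xi)$ with $v$ positive. This proves (i). For (ii), note that $J(v)\mu=\sum_jv_j(y_j\cdot\mu)g_j$, and that the linear relations among the $g_j$ are the pairs $(\alpha,\gamma)$ with $\sum\alpha_{y\to y'}(y'-y)=0$ and $\gamma\in\Gamma$.
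\end{proof}

Thus admissibility depends only on the sign vector $(\sign y_j\cdot\mu)_{j\in\mmE}$. The set $\mmK$ is a finite union of closed polyhedral cones, one for each admissible sign vector, and $\mmK=-\mmK$.

\begin{definition}\label{def:orient}
The network is \emph{orientable} if no connected component of $\mmK\setminus\{0\}$ contains a pair of opposite vectors.

For any network, an \emph{orientation} is a locally constant function $\eps\colon\mmK\setminus\{0\}\to\{-1,0,1\}$ with $\eps(-\mu)=-\eps(\mu)$.
\end{definition}

An orientation is constant on rays. The network is orientable if and only if it has an orientation without zeros.

\begin{proposition}\label{prop:classes}
A network is orientable in each of the following cases:
\begin{enumerate}[(i)]
\item It is injective.
\item All admissible vectors lie in $O\cup(-O)$ for a closed orthant $O$. This holds if $s=1$.
\item It has two species and $\mmK\neq\R^2$.
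\end{enumerate}
\end{proposition}
\begin{proof}
In case (i), $\mmK=\{0\}$ by Theorem~\ref{thm:FW}. In case (ii), $O$ and $-O$ are closed and meet only at $0$. If $s=1$, take an orthant containing a generator of $\Gamma$ and use Lemma~\ref{lem:adm}(ii). In case (iii), a path from $\mu$ to $-\mu$ and its negative would together meet every ray of the plane.
\end{proof}

\begin{example}\label{ex:twosite}
The two-site modification cycle
\begin{align*}
&E+P_0\rightleftharpoons C_0\to E+P_1\rightleftharpoons C_1\to E+P_2,\\
&F+P_2\rightleftharpoons D_2\to F+P_1\rightleftharpoons D_1\to F+P_0
\end{align*}
is not injective \cite[\S7]{FW}. We show that it is orientable. Let $\mu,\alpha,\gamma$ be as in Lemma~\ref{lem:adm}(ii). The equations for $\alpha$ at the four intermediates and at $P_0,P_2$ show that the numbers in each row below have a common sign:
$$\begin{array}{lllll}
\sigma_0\colon&\mu_{C_0},&\mu_{D_1},&\mu_E+\mu_{P_0},&\mu_F+\mu_{P_1},\\
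\sigma_1\colon&\mu_{C_1},&\mu_{D_2},&\mu_E+\mu_{P_1},&\mu_F+\mu_{P_2}.
\end{array}$$
The conservation laws give $\gamma_E=-\gamma_{C_0}-\gamma_{C_1}$, $\gamma_F=-\gamma_{D_1}-\gamma_{D_2}$ and
\begin{equation}\label{eq:cons}
\gamma_{P_0}+\gamma_{P_1}+\gamma_{P_2}=\gamma_E+\gamma_F.
\end{equation}
If $\sigma_0,\sigma_1\geq0$, then $\mu_E,\mu_F\le0$ and all $\mu_{P_i}\geq0$, and \eqref{eq:cons} forces $\mu=0$. The case $\sigma_0,\sigma_1\le0$ is symmetric. Hence $\sigma_0=-\sigma_1\neq0$.

Let $X$ be the closure of the set of admissible vectors with $\sigma_0=1$, so that $\mmK=X\cup(-X)$. On $X\cap(-X)$ all eight numbers vanish, and so $\mu_{P_i}=-\mu_E=-\mu_F$ for all $i$. If such a $\mu$ were non-zero, the admissible vectors near it would contradict \eqref{eq:cons}. Hence $X\cap(-X)=\{0\}$.
\end{example}

\section{Signs of the Jacobian at points with the same rate}\label{sec:identity}

If a function of one variable crosses a level upwards at two points, then it takes that value again between them. The next theorem extends this fact to networks. It applies to every network, and to any two non-degenerate points of a fiber whose difference cannot be joined to its opposite in $\mmK\setminus\{0\}$.

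\begin{theorem}\label{thm:identity}
Let $\eps$ be an orientation of a network, $\psi\in\Psi$ and $F=F_\psi$. Let $x,x'$ be distinct non-degenerate points of a fiber of $F$, with $\eps(x'-x)=1$, and let $\sigma,\sigma'$ be the signs of their Jacobian determinants. For the other points $\xi$ of the fiber put
$$w(\xi)=\eps(\xi-x)+\eps(x'-\xi),$$
and let $Z_k$ be the set of those with $w(\xi)=k$. Then $Z_k$ is a block for $k\ne0$, and
\begin{gather}
\deg(F,Z_{-1})=\deg(F,Z_{-2})=0,\label{eq:neg}\\
\deg(F,Z_1)+2\deg(F,Z_2)=-(\sigma+\sigma').\label{eq:pos}
\end{gather}
In particular, if $\sigma=\sigma'$, then the fiber contains a third point at which the Jacobian determinant is zero or has sign $-\sigma$.
\end{theorem}

\begin{proof}
Replacing $\psi_j(t)$ by $\psi_j(t+y_j\cdot x)-\psi_j(y_j\cdot x)$, we may assume that $x=0$ and $\psi_j(0)=0$. Write $\mu=x'$ and $t_j=y_j\cdot\mu$. Put $u_j=\psi_j(t_j)/t_j$ if $t_j\ne0$, and $u_j=\psi_j'(0)$ otherwise. Then $u$ is positive and $J(u)\mu=F(\mu)=0$. A kernel of dimension two or more would contain a path of admissible vectors from $\mu$ to $-\mu$, which is impossible because $\eps(\mu)=1$. Hence
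$$\ker J(u)=\R\mu.$$

Let $\Psi_0$ be the convex set of tuples in $\Psi$ whose $j$-th function agrees with $\psi_j$ at $0$ and $t_j$, for all $j$. For $\varphi\in\Psi_0$, both $0$ and $\mu$ are zeros of $F_\varphi$. By Lemma~\ref{lem:adm}(i), all other zeros lie in
$$D=\{\xi\mid \xi\in\mmK\setminus\{0\},\ \mu-\xi\in\mmK\setminus\{0\}\}.$$
The function $w(\xi)=\eps(\xi)+\eps(\mu-\xi)$ is locally constant on $D$, and it has two further properties.
\begin{enumerate}[(a)]
\item The set $\{\xi\in D\mid w(\xi)\neq0\}$ is bounded. Indeed, suppose that $\|\xi_i\|\to\infty$ in $D$ and $\xi_i/\|\xi_i\|\to\eta$. Then $\eta\in\mmK$ and $(\mu-\xi_i)/\|\xi_i\|\to-\eta$. So $w(\xi_i)=\eps(\eta)+\eps(-\eta)=0$ for large $i$.
\item We have $w\geq0$ near $0$ and near $\mu$, since one of the two summands is then $\eps(\mu)=1$.
\end{enumerate}
The zeros $0$ and $\mu$ of $F$ are isolated, so (a) shows that $Z_k$ is a block for $k\neq0$.

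\smallskip
\emph{Step 1: deformation to a linear map.} The tuple of linear functions $t\mapsto u_jt$ lies in $\Psi_0$. Join it to $\psi$ by a segment. For $k<0$, the zeros of the resulting homotopy at which $w=k$ form a compact and relatively open set, by (a) and (b). The zeros of the linear map $J(u)$ are the multiples of $\mu$, and $w$ takes only the values $0$ and $2$ there. This proves \eqref{eq:neg}.

\smallskip
\emph{Step 2: deformation to a periodic map.} If $t_j=0$, let $\widehat\psi_j(t)=u_jt$. If $t_j\neq0$, let $\widehat\psi_j$ agree with $\psi_j$ between $0$ and $t_j$, and extend it by
$$\widehat\psi_j(-t)=-\widehat\psi_j(t),\qquad \widehat\psi_j(t+2t_j)=\widehat\psi_j(t)+2\psi_j(t_j).$$
Then $\widehat\psi\in\Psi_0$, and $\widehat\psi_j$ has the same derivative as $\psi_j$ at $0$ and at $t_j$. Put $\wF=F_{\widehat\psi}$.

Along the segment from $\psi$ to $\widehat\psi$, the Jacobians at $0$ and $\mu$ are constant and non-singular. These two zeros are therefore isolated uniformly along the homotopy. By (a), for each $k\neq0$ the zeros with $w=k$ form a compact and relatively open set. If $\widehat Z_k$ denotes the corresponding block of $\wF$, we obtain
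$$W:=\sum_{k\neq0}k\deg(F,Z_k)=\sum_{k\neq0}k\deg(\wF,\widehat Z_k).$$
In view of \eqref{eq:neg}, it remains to prove that $W=-(\sigma+\sigma')$.

\smallskip
\emph{Step 3: the degree on a cylinder.} The map $\wF$ is odd, and
$$\wF(\xi+2\mu)=\wF(\xi)+2F(\mu)=\wF(\xi).$$
Further, $\wF(\xi)-J(u)\xi$ is bounded, because each $\widehat\psi_j(t)-u_jt$ is periodic. Both $\wF$ and $J(u)$ descend to the cylinder $M=\R^n/2\Z\mu$. Since $\ker J(u)=\R\mu$, the map $J(u)$ is proper on $M$, and so is the straight homotopy between the two maps. As $J(u)$ is not surjective, the zero set of $\wF$ in $M$ has degree $0$.

Let $Z'=\wF^{-1}(0)\setminus\Z\mu$. The points of $\Z\mu$ give two non-degenerate zeros in $M$, with signs $\sigma$ and $\sigma'$. Hence $Z'$ is closed, and its image in $M$ is a block of degree $-(\sigma+\sigma')$.

\smallskip
\emph{Step 4: counting.} For $\xi\in Z'$ and $m\in\Z$, the vector $\xi-m\mu$ is admissible by Lemma~\ref{lem:adm}(i). Put $\eps_m(\xi)=\eps(\xi-m\mu)$. Each $\eps_m$ is locally constant on $Z'$. Uniformly on bounded sets,
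\begin{equation}\label{eq:ends}
\eps_m=1\ \text{ for }m\ll0,\qquad \eps_m=-1\ \text{ for }m\gg0.
\end{equation}

Partition $Z'$ into pieces according to the sequence $(\eps_m)_{m\in\Z}$. The pieces are open and closed in $Z'$. On each of them there is an $m$ with
$$w(\xi-m\mu)=\eps_m(\xi)-\eps_{m+1}(\xi)\ne0,$$
so the pieces are blocks, by (a). Translation by $2\mu$ shifts the sequences. By \eqref{eq:ends}, the group $2\Z\mu$ therefore permutes the pieces freely, and it preserves their degrees. One piece from each orbit gives a partition of the image of $Z'$ in $M$. This partition is finite by compactness, and Step 3 gives
\begin{equation}\label{eq:orbits}
\sum_{\text{orbits}}\deg(\wF,K)=-(\sigma+\sigma').
\end{equation}

On the other hand, $w$ vanishes on $\Z\mu\setminus\{0,\mu\}$. Summing over all pieces, we get
$$W=\sum_K\big(\eps_0(K)-\eps_1(K)\big)\deg(\wF,K).$$
Since $\wF$ and $\eps$ are odd, $-K$ is a piece with the same degree as $K$, and $\eps_m(-K)=-\eps_{-m}(K)$. Replace $K$ by $-K$ in the sum and add the two expressions for $W$:
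$$2W=\sum_K\big(\eps_{-1}(K)-\eps_1(K)\big)\deg(\wF,K).$$
Over the orbit of a piece $K$, the coefficients add up to
$$\sum_{m\in\Z}\big(\eps_{2m-1}(K)-\eps_{2m+1}(K)\big)=2,$$
by \eqref{eq:ends}. Now \eqref{eq:orbits} gives $W=-(\sigma+\sigma')$, which proves \eqref{eq:pos}.

Finally, let $\sigma=\sigma'$. If all points of $Z_1\cup Z_2$ were non-degenerate with sign $\sigma$, then the left side of \eqref{eq:pos} could not equal $-2\sigma$.
\end{proof}

The theorem concerns two points at a time. For orientable networks these identities can be combined.

\begin{corollary}\label{cor:sum}
Let $\mmN$ be orientable and $\psi\in\Psi$. If a fiber of $F_\psi$ consists of finitely many points, all non-degenerate, then the signs of their Jacobian determinants add up to $-1$, $0$ or $1$.
\end{corollary}
\begin{proof}
Let $\xi_1,\dots,\xi_N$ be the points, with $N\geq1$. Let $\sigma\in\{\pm1\}^N$ be the vector of signs, $\Sigma$ their sum and $S=\diag(\sigma)$. Choose an orientation without zeros. Put $T_{ij}=1$ if $i\neq j$ and $\eps(\xi_j-\xi_i)=1$, and $T_{ij}=0$ otherwise. Since $w$ takes only even values, Theorem~\ref{thm:identity} gives
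$$\sum_lT_{il}\,\sigma_l\,T_{lj}=-\tfrac12(\sigma_i+\sigma_j)T_{ij}\qquad\text{for all }i,j.$$
Indeed, this is \eqref{eq:pos} if $T_{ij}=1$, it is \eqref{eq:neg} if $T_{ji}=1$, and it is trivial if $i=j$.

With $B=2T+I$, the identity reads $BSB=S$. Hence $Q=BS$ and $Q'=B^tS$ both have square $I$. Let $\mathbf1=(1,\dots,1)^t$. From $B+B^t=2\,\mathbf1\mathbf1^t$ we get $Q'=2\,\mathbf1\sigma^t-Q$, and squaring gives
$$(Q\mathbf1)\,\sigma^t=\mathbf1\,(2\Sigma\,\sigma^t-\sigma^tQ).$$
Therefore $Q\mathbf1=\lambda\mathbf1$ and $\sigma^tQ=(2\Sigma-\lambda)\sigma^t$ for some $\lambda$. Both $\lambda$ and $2\Sigma-\lambda$ are eigenvalues of $Q$, so both are $\pm1$. Hence $|\Sigma|\le1$.
\end{proof}

\begin{remark}
The proofs in this section use no property of the vectors $y_j,g_j\in\R^n$. They apply equally to power-law kinetics and to the square generalized polynomial maps of \cite{MFRCSD}. The freedom in $\psi$ also covers Michaelis--Menten and Hill functions of the monomials $c^y$.
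\end{remark}

\section{The Jacobian criterion for individual rate constants}\label{sec:criterion}

\begin{theorem}\label{thm:main}
Let $\mmN$ be an orientable network. Fix a rate vector $\kappa$ and a class $P$.
\begin{enumerate}[(i)]
\item Let $z\in\Gamma$, and assume that $\Delta_\kappa\neq0$ at all solutions of $f_\kappa(c)=z$ in $P$. Then the numbers of solutions with $\Delta_\kappa>0$ and with $\Delta_\kappa<0$ are finite and differ by at most one.
\item If $\Delta_\kappa$ has the same non-zero sign at all steady states in $P$, then $P$ contains at most one steady state.
\item The function $f_\kappa$ is injective on $P$ if and only if it is locally injective on $P$. In particular, it is injective on $P$ if $\Delta_\kappa$ has no zero in $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
The solutions in (i) form a fiber of $\tf_\kappa$ on $\R^n_+$. This fiber is discrete and semialgebraic, and hence finite. Corollary~\ref{cor:sum} with $\psi_j(t)=k_je^t$ gives (i), and (ii) follows.

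For (iii), assume that $f_\kappa\colon P\to\Gamma$ is locally injective. By invariance of domain it is a local homeomorphism. As $P$ is connected, the map either preserves or reverses orientation everywhere, so $\Delta_\kappa$ does not take both signs on $P$. If two points had the same image, then all values in some non-empty open subset of $\Gamma$ would have two preimages. By Sard's theorem one of these values is regular, which contradicts (i). The converse is trivial.
\end{proof}

In particular, if the steady states in $P$ are non-degenerate and $m$ of them are stable, then at least $m-1$ are unstable.

Letting $\kappa$ vary, we obtain a condition that is necessary as well as sufficient for the conclusion drawn from injectivity in \cite{FW}. Let $V$ be the convex cone of those $v\in\R^{\mmE}_+$ that satisfy $\sum_{y\to y'}v_{y\to y'}(y'-y)=0$.

\begin{corollary}\label{cor:exact}
For an orientable network, the following statements are equivalent:
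\begin{enumerate}[(i)]
\item For every $\kappa$, each class contains at most one steady state, and all positive steady states are non-degenerate.
\item $p(v)\neq0$ for all $v\in V$.
\end{enumerate}
\end{corollary}
\begin{proof}
A positive vector $c$ is a steady state for $\kappa$ exactly when $v(\kappa,c)\in V$. Hence (i) implies (ii). If (ii) holds, then $p$ has constant sign on the convex set $V$, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\begin{example}
The network
\begin{gather*}
A+B\rightleftharpoons C,\qquad D+E\rightleftharpoons F,\\
A\to A+E,\qquad D\to B+D,\qquad B\to0,\qquad E\to0
\end{gather*}
is given in \cite[\S7]{FW} as one that fails the injectivity test without being multistationary. By Lemma~\ref{lem:adm}(ii), an admissible vector $(\mu_A,\dots,\mu_F)$ has sign pattern $\pm(+,-,-,-,+,+)$. So the network is orientable. For $v\in V$, the equation $J(v)\mu=0$ gives $\mu_C=\mu_A+\mu_B$, $\mu_F=\mu_D+\mu_E$, $\mu_A=\mu_E$ and $\mu_B=\mu_D$. Then $\mu_C=\mu_F$, which the sign pattern excludes. Thus the network passes the test of Corollary~\ref{cor:exact}.
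\end{example}

\begin{example}
Fix integers $m\geq2$ and $1\le q\le r$. Consider a ring of proteins with inactive forms $I_i$ and active forms $A_i$, $i\in\Z/m\Z$, and reactions
\begin{align*}
I_i+kA_{i-1}&\to A_i+kA_{i-1}&&(1\le k\le q),\\
\ell A_i&\to(\ell-1)A_i+I_i&&(q\le\ell\le r).
\end{align*}
The molecularity is arbitrary, and every class has a steady state on its boundary, with all $A_i$ absent. Hence neither the criterion for quadratic maps (when $r>2$) nor that of \cite{CFMW} applies.

The equation $J(v)\mu=0$ gives $\sign\mu_{I_i}=-\sign\mu_{A_i}$ and
$$\sum_kv_{ik}(\mu_{I_i}+k\mu_{A_{i-1}})=\sum_\ell v'_{i\ell}\,\ell\mu_{A_i},$$
where $v_{ik},v'_{i\ell}$ are the entries of $v$ for the two types of reaction. The vector with $\mu_{A_i}=2$ and $\mu_{I_i}=-1$ is admissible, so the network is not injective. In any admissible vector all $\mu_{A_i}$ have the same non-zero sign, say positive, so the network is orientable. If $v\in V$, then $\sum_kv_{ik}=\sum_\ell v'_{i\ell}$, and we get $q\mu_{A_i}<q\mu_{A_{i-1}}$ for all $i$. This is impossible. Hence no class contains two positive steady states.
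\end{example}

We now show that the hypothesis of Theorem~\ref{thm:main} cannot be removed.

\begin{example}\label{ex:counter}
Write $x=c_1c_2$ and $u=c_1c_2^2$, which are global coordinates on $\R^2_+$, and let
$$f_1=\tfrac34-2x+x^2-u,\qquad f_2=\tfrac1{12}-x^2+\tfrac23x^3-xu.$$
Every non-constant monomial contains both $c_1$ and $c_2$. So this is a mass-action system, with one reaction $y\to y\pm e_i$ for each term $\pm kc^y$ of $f_i$, and its only class is $\R^2_+$. The Jacobian determinant with respect to $(x,u)$ is $-u$, and that of $(x,u)$ with respect to $c$ is $u$. Hence
$$\Delta_\kappa(c)=-c_1^2c_2^4<0\qquad\text{for all }c\in\R^2_+.$$
On the curve $f_1=0$ we have $u=(x-1)^2-\frac14$ and $f_2=\frac14(x-1)-\frac13(x-1)^3$. There are thus two positive steady states, $(x,u)=(1\pm\frac{\sqrt3}2,\frac12)$, and all three parts of Theorem~\ref{thm:main} fail.

If $J(v)\mu=0$ and $\mu_1+\mu_2=0$, then the first row gives $\mu_1+2\mu_2=0$, so $\mu=0$. Hence no admissible vector is joined to its opposite by a path of admissible vectors. This shows that the closure in the definition of $\mmK$ is needed.
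\end{example}

\section{Networks with one sign change}\label{sec:signs}

We return to the coefficients of $\Delta$ as a polynomial in $\kappa$ and $c$. If a term has exponent vector $e$ in the variables $c$, we call $e\cdot\mu$ its \emph{$\mu$-degree}. The following definition uses the separating hyperplanes of \cite{FT}, with normal vectors in $\mmK$.

\begin{definition}
A network has \emph{at most one sign change} if the following holds for every non-zero $\mu\in\mmK$. There are two terms of $\Delta$ with different $\mu$-degrees, and there is a number $\theta$ such that the terms of one sign have $\mu$-degree at least $\theta$ and the terms of the other sign have $\mu$-degree at most $\theta$.
\end{definition}

Injective networks satisfy the condition vacuously. For one species it is the usual notion, applied to the derivative of $f_\kappa$.

For $v\in\R^{\mmE}_+$ and $\xi\in\R^n$, define $v[\xi]\in\R^{\mmE}_+$ and $G_v(\xi)\in\R^n$ by
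$$v[\xi]_j=v_je^{y_j\cdot\xi},\qquad G_v(\xi)=\sum_j\big(v[\xi]_j-v_j\big)g_j.$$
If $v=v(\kappa,c)$, then $G_v(\xi)=\tf_\kappa(ce^\xi)-\tf_\kappa(c)$. The Jacobian of $G_v$ at $\xi$ is $J(v[\xi])$. We call the sign of $p(v[\xi])$ the \emph{sign} of $\xi$.

\begin{lemma}\label{lem:nu}
If $\mmN$ has at most one sign change, then there is $\nu\in\R^n$ such that
\begin{enumerate}[(i)]
\item $|\nu\cdot\mu|\geq\|\mu\|$ for all $\mu\in\mmK$;
\item $\frac{d}{d\tau}p(v[\tau\mu])>0$ at $\tau=0$, whenever $J(v)\mu=0$ and $\nu\cdot\mu>0$.
\end{enumerate}
In particular, $\mmN$ is orientable, with $\eps(\mu)=\sign(\nu\cdot\mu)$.
\end{lemma}
\begin{proof}
We may assume $\mmK\neq\{0\}$. Then $\Delta$ is a non-zero polynomial with a positive zero, so it has terms of both signs. Let $\nu=\sum(e-e')$, where the sum is over all pairs of a positive term with exponent $e$ and a negative term with exponent $e'$. For non-zero $\mu\in\mmK$, the numbers $(e-e')\cdot\mu$ do not take both signs and are not all zero. Hence $\nu\cdot\mu\neq0$. Since $\mmK$ is a closed cone, (i) holds after rescaling $\nu$.

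If $\nu\cdot\mu>0$, then the positive terms are the ones of $\mu$-degree at least $\theta$. Let $v=v(\kappa,c)$ with $p(v)=0$. The derivative in (ii) is $c_1\cdots c_n$ times the sum of the terms of $\Delta_\kappa(c)$, each multiplied by its $\mu$-degree minus $\theta$. All summands are non-negative, and at least one is positive.
\end{proof}

Until the end of Corollary~\ref{cor:bounded} we assume that $\mmN$ has at most one sign change, and we fix $\nu$. We say that $\xi$ is \emph{earlier} than $\xi'$ if $\nu\cdot\xi<\nu\cdot\xi'$. By Lemmas~\ref{lem:adm}(i) and \ref{lem:nu}(i), this is a total order on each fiber of $G_v$, and $\|\xi-\xi'\|\le|\nu\cdot(\xi-\xi')|$ on a fiber. The next lemma is the standard local description of a fold.

\begin{lemma}\label{lem:fold}
Let $p(v^*)=0$. There are a vector $\zeta$ and a neighborhood $U$ of $0$ such that, for $(v,\eta)$ near $(v^*,0)$, the equation $G_v(\xi)=\eta\zeta$ has the following properties.
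\begin{enumerate}[(i)]
\item It has at most two solutions in $U$. If there are two, the earlier has negative sign and the later has positive sign.
\item For $v=v^*$ and $\eta=0$, the only solution in $U$ is $0$. For $v=v^*$ and $\eta>0$ there are two, and they tend to $0$ with $\eta$.
\item If $\eta=0$ and $p(v)\neq0$, there is a non-zero solution in $U$, and it tends to $0$ as $v\to v^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $J(v^*)$ is spanned by a vector $\mu$ with $\nu\cdot\mu=1$. Take $\zeta\notin\im J(v^*)$. Then
$$L(v)=\begin{pmatrix}J(v)&-\zeta\\ \nu^t&0\end{pmatrix}$$
is invertible at $v^*$, and we choose the sign of $\zeta$ so that $\det L(v^*)>0$. By the implicit function theorem, the equations $G_v(\xi)=h\zeta$ and $\nu\cdot\xi=\tau$ have a unique small solution $(\xi,h)=(\xi_v(\tau),h_v(\tau))$ for $(v,\tau)$ near $(v^*,0)$. Differentiating in $\tau$ and using Cramer's rule, we get
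$$h_v'(\tau)=\frac{p(v[\xi_v(\tau)])}{\det L(v[\xi_v(\tau)])}.$$
Thus $h'_{v^*}(0)=0$ and $\xi'_{v^*}(0)=\mu$, and $h''_{v^*}(0)>0$ by Lemma~\ref{lem:nu}(ii). For $v$ near $v^*$, the function $h_v''$ is therefore bounded below by a positive constant on a fixed interval around $0$. Also $h_v(0)=0$, and the minimum point of $h_v$ tends to $0$ as $v\to v^*$. The small solutions of $G_v(\xi)=\eta\zeta$ are the points $\xi_v(\tau)$ with $h_v(\tau)=\eta$, and their signs are those of $h_v'(\tau)$. The three statements follow.
\end{proof}

\begin{theorem}\label{thm:one}
Let $\mmN$ have at most one sign change. If $a,b\in\R^n_+$ satisfy $\tf_\kappa(a)=\tf_\kappa(b)$ and $\nu\cdot\log(b/a)>0$, then
$$\Delta_\kappa(a)<0<\Delta_\kappa(b).$$
Consequently, for every $\kappa$, each class contains at most two steady states, and at most one of them is stable.
\end{theorem}
\begin{proof}
We shrink the pair $a,b$ to a point, using the logarithmic means of \cite{CF,FW}. Let $\beta(t)=t/(1-e^{-t})$ and $\beta(0)=1$. Then $\beta$ is positive, $\beta(t)=e^t\beta(-t)$ and $\beta(t)-\beta(-t)=t$. Put
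$$\mu=\log(b/a),\qquad t_j=y_j\cdot\mu,\qquad u_j=v_j(\kappa,b)/\beta(t_j).$$
Then $J(u)\mu=\tf_\kappa(b)-\tf_\kappa(a)=0$. For $\lambda\in(0,1]$ define $v^\pm(\lambda)_j=u_j\beta(\pm\lambda t_j)$ and $G^\lambda=G_{v^-(\lambda)}$. Both $0$ and $\lambda\mu$ are zeros of $G^\lambda$, and $v^+(\lambda)=v^-(\lambda)[\lambda\mu]$. Further, $v^-(1)=v(\kappa,a)$ and $v^+(1)=v(\kappa,b)$.

Call $\lambda$ \emph{good} if $p(v^-(\lambda))<0<p(v^+(\lambda))$ and no zero of $G^\lambda$ lies strictly between $0$ and $\lambda\mu$ in the order of the fiber. We must show that $1$ is good.

Zeros between $0$ and $\lambda\mu$ have norm at most $\lambda\,\nu\cdot\mu$. So all small $\lambda$ are good, by Lemma~\ref{lem:fold}(i) with $v^*=u$. The set of good values is also open. Otherwise, intermediate zeros for parameters tending to a good $\lambda$ would accumulate at $0$ or at $\lambda\mu$, and these zeros are non-degenerate.

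Suppose that there is a value that is not good, and let $\lambda_0$ be the least one. Assume first that $p(v^+(\lambda_0))=0$. For $\lambda$ slightly below $\lambda_0$, Lemma~\ref{lem:fold}(iii) gives a second zero of $G^\lambda$ close to $\lambda\mu$. It is earlier than $\lambda\mu$, by Lemma~\ref{lem:fold}(i). Then $\lambda$ is not good, a contradiction. The case $p(v^-(\lambda_0))=0$ is symmetric.

Hence the two inequalities hold at $\lambda_0$, and $G^{\lambda_0}$ has zeros strictly between $0$ and $\lambda_0\mu$. They are all degenerate, since a non-degenerate one would persist for smaller $\lambda$. By Lemma~\ref{lem:fold}(ii) they are isolated, and by compactness they are finite in number. Let $\xi^*$ be the earliest, and take $\zeta$ from Lemma~\ref{lem:fold} at $v^-(\lambda_0)[\xi^*]$.

For small $\eta>0$, the equation $G^{\lambda_0}(\xi)=\eta\zeta$ has exactly one solution $x_\eta$ near $0$ and exactly two near $\xi^*$. Let $x'_\eta$ be the earlier of these two. Both $x_\eta$ and $x'_\eta$ have negative sign. By \eqref{eq:pos}, in which $Z_1$ is now empty, there is a solution strictly between them. As $\eta\to0$, these solutions remain bounded and can accumulate only at $0$ or $\xi^*$. Both are impossible by the local counts. Hence every $\lambda$ is good.

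Two distinct steady states in a class thus have determinants of opposite signs. So there cannot be three, and if there are two, then one is unstable.
\end{proof}

In many cases the conclusion is the same as for injective networks.

\begin{corollary}\label{cor:bounded}
Let $\mmN$ have at most one sign change, and fix $\kappa$ and a class $P$. Then $P$ contains at most one steady state in each of the following cases:
\begin{enumerate}[(i)]
\item There is a steady state on the boundary of $P$.
\item $P$ is bounded.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $a$ be a steady state on the boundary, $I=\{i\mid a_i=0\}$ and $\mathbf1_I=\sum_{i\in I}e_i$. Let $b\in P$ be a steady state, and put $v^a_j=k_ja^{y_j}$ and $v^b_j=k_jb^{y_j}$. For large $r$, let $\mu^r_i=r$ if $i\in I$, and $\mu^r_i=\log(b_i/a_i)$ otherwise. If $v^a_j=0$, then $y_j\cdot\mu^r\to\infty$, and we put
$$v^r_j=v^b_j/(1-e^{-y_j\cdot\mu^r}).$$
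For the other $j$ we put $v^r_j=v^b_j$. Then $v^r-v^r[-\mu^r]=v^b-v^a$, so $G_{v^r}(-\mu^r)=0$.

Hence $\mu^r$ is admissible, and $\mathbf1_I=\lim\mu^r/r$ lies in $\mmK$. In particular $\nu\cdot\mathbf1_I\ne0$. By Theorem~\ref{thm:one}, $p(v^r)$ has the sign of $\nu\cdot\mu^r$. Since $v^r\to v^b$, we get $(\nu\cdot\mathbf1_I)\Delta_\kappa(b)\geq0$. This holds for every steady state $b\in P$, whereas two steady states would have opposite signs.

(ii) Suppose that $P$ contains two steady states. By (i) there is none on the boundary, and by Theorem~\ref{thm:one} the zero set of $f_\kappa\colon P\to\Gamma$ has degree $0$. Fix $c^0\in P$. If $c_i=0$, then $f_{\kappa,i}(c)\geq0$. So the homotopy $(1-\theta)f_\kappa(c)+\theta(c^0-c)$ has no zeros on the boundary of $P$, and the degree is $(-1)^s$. This is a contradiction.
\end{proof}

\begin{example}
Consider the network
$$0\rightleftharpoons A,\qquad A+B\to2B,\qquad 2A+B\to A+2B,$$
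together with $\ell B\to(\ell-1)B$ for $1\le\ell\le q$. Its equations are
$$\dot a=k_0-k_1a-\varphi(a)b,\qquad \dot b=\varphi(a)b-H(b),$$
where $\varphi(a)=k_2a+k_3a^2$ and $H$ is a positive combination of $b,\dots,b^q$. We find
$$\Delta=k_1H'(b)+b\varphi'(a)H'(b)-k_1\varphi(a),$$
so the network is not injective. Since $\dot a+\dot b$ decreases in both variables, $\mu_A\mu_B\le0$ on $\mmK$. If $\mu_A\le0\le\mu_B$, then $\theta=\mu_A$ separates the positive terms from the negative ones. The monomials $1,a,b$ all occur, so the $\mu$-degrees are not all equal. Thus there is one sign change. As $(k_0/k_1,0)$ is a steady state, there is at most one positive steady state.
\end{example}

The rule cannot be continued. If $\Delta$ has a single negative term, then every ordering of its terms has at most two sign changes.

\begin{proposition}\label{prop:two}
For every $m$ there is a fully open network with two species such that $\Delta$ has exactly one negative term and, for some $\kappa$, there are at least $m$ asymptotically stable positive steady states.
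\end{proposition}
\begin{proof}
The function $h_2(t)=1-\sqrt{1-t^2}$ is a power series in $t^2$ with no constant term and all other coefficients positive. Let $Q$ be a polynomial with $Q(0)=0$ and exactly $2m$ roots in $(0,1)$, all simple. For small $\delta>0$, the series $h_1(t)=h_2(t)+\delta Q(t^2)$ also has positive coefficients. The solutions of
$$1-h_1(u)-w=0,\qquad 1-u-h_2(w)=0$$
in $(0,1)^2$ are given by $u^2+w^2=1$ and $Q(u^2)=0$. The Jacobian determinant at a solution is $h_1'(u)h_2'(w)-1=2\delta wQ'(u^2)$, and this is positive at $m$ of them.

For $N\geq2$, let $H_i$ be the truncation of $h_i$ at degree $2N$, and consider
$$\dot x=1-\frac xN-H_1(x^N)-xy^N,\qquad \dot y=1-\frac yN-H_2(y^N)-x^Ny.$$
This is the mass-action system of a fully open network. Its reactions are $0\to X$, $X+NY\to NY$, some reactions $\ell X\to(\ell-1)X$, and the same with $X$ and $Y$ exchanged. As functions of $u=x^N$ and $w=y^N$, the right sides converge to those of the previous system as $N\to\infty$, in $C^1$ on compact subsets of $(0,1)^2$. For large $N$ there are thus $m$ steady states with positive determinant. The trace is negative, so they are asymptotically stable.

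For general rate constants, the determinant has the form
$$\big(A_1(x)+ky^N\big)\big(A_2(y)+k'x^N\big)-N^2kk'x^Ny^N,$$
where $A_1,A_2$ have only positive terms. The only negative term is $(1-N^2)kk'x^Ny^N$.
\end{proof}

\section{Concluding remarks}
A network that fails the test of \cite{FW} can be examined further as follows.
\begin{itemize}
\item List the admissible sign vectors, using Lemma~\ref{lem:adm}(ii). Each candidate is a linear feasibility problem.
\item Join two of them if their closed cones share a non-zero vector. The network is orientable exactly when no sign vector is connected to its negative in this graph.
\item If the network is orientable, evaluate $\Delta_\kappa$ at the steady states, for the rate constants and classes of interest. Apply Theorem~\ref{thm:main} or Corollary~\ref{cor:exact}.
\item Compare the degrees of the positive and negative terms of $\Delta$ on the same cones. If there is at most one sign change, Theorem~\ref{thm:one} and Corollary~\ref{cor:bounded} apply to all rate constants.
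\end{itemize}
The number of sign vectors can grow exponentially with the size of the network.

Orientability cannot be dropped from Theorem~\ref{thm:main}, but it is not necessary for the Jacobian criterion to hold at each $\kappa$. For instance, two disjoint copies of $0\rightleftharpoons A$, $2A\to3A$ form a network that is not orientable, since its Jacobian matrix can vanish, while the criterion holds because the rate function is quadratic. We have not characterized the networks for which the criterion holds at every individual rate vector. Theorem~\ref{thm:identity} does locate any failure: if $\Delta_\kappa$ has no zero on a class and $f_\kappa(a)=f_\kappa(b)$ for two distinct points of it, then $\log(b/a)$ can be joined to its opposite in $\mmK\setminus\{0\}$.

\end{document}
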